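# Tilings of balls in $\mathbb R^d$ with the centre inside a tile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein asked whether a disc can be cut into congruent pieces so that its centre is an interior point of one of them. We prove that for Euclidean balls of every sufficiently large dimension $d$ the answer is yes. The pieces are compact semialgebraic sets with connected interior, and there are fewer than $2^d$ of them.

**Keywords:** congruent pieces, monohedral tiling, Stein's problem. **MSC:** 52C22, 52A20, 51F20.

## 1. Introduction

In 1949 van der Waerden [vdW] asked for a proof that the disc is not the disjoint union of two congruent sets. Wagon [W] showed that the unit ball $B_d$ has no partition into $m$ congruent sets when $2\le m\le d$. Partitions with more pieces were found by Kiss and Laczkovich [KL] for $3\mid d$, and by Kiss and Somlai [KS] for $d=4$ and $d\ge6$. Their pieces come from the axiom of choice.

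The difficulty in these problems lies at the centre, and it has a classical geometric counterpart. A *monohedral tiling* of $B_d$ is a finite family of at least two congruent compact sets with union $B_d$ and disjoint interiors. Sectors give examples, with the centre on the boundary of every tile. Stein asked whether the centre of the disc can be an interior point of a tile [CFG, C6].

Haddley and Worsley [HW] constructed infinite families of disc tilings in which some tiles avoid the centre. Kurusa, Lángi and Vígh [KLV] answered Stein's question negatively for at most three topological discs. In arbitrary dimension, Goncharov [G, Proposition 1] proved that if $B_d$ is a union of at most $d$ congruent sets, then the centre is interior to all of them or to none. As far as we know, no tiling with Stein's property was known for any $d\ge2$, even with disconnected tiles.

**Theorem 1.1.** *For every sufficiently large $d$, the ball $B_d$ has a monohedral tiling in which the centre is an interior point of one tile and belongs to no other. Each tile is the closure of a connected open semialgebraic set.*

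Shared boundary points are unavoidable for semialgebraic tiles, since the semialgebraic Euler characteristic is additive and equals $1$ on $B_d$. Our construction, together with Goncharov's result, also bounds the number of tiles.

**Theorem 1.2.** *Let $\tau^\circ(B_d)$ be the least number of tiles in a tiling as in Theorem 1.1. For large $d$,*
$$d<\tau^\circ(B_d)<2^d.$$

The proof uses two finite groups of isometries. The first preserves the ball. The second fixes a point near the centre and acts freely on the orbit of the centre. We find a set $W$ that contains a neighbourhood of the centre and is invariant under both groups. The tile is a fundamental domain for the first group on $B_d\setminus W$, and a congruent copy of it is a fundamental domain for the second group on $W$. All isometries involved lie in one crystallographic group, so on each orbit this is a finite matching problem.

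Working orbit by orbit follows [KL, KS]. Common fundamental domains have been studied in other settings, see [DHJP]. The plan of finding a real solution and then rounding it is familiar from Marks and Unger [MU].

Section 2 fixes notation. Section 3 constructs the groups, and Section 4 contains the geometric estimates. In Section 5 we solve the matching problem. In Section 6 we assemble the solutions into a connected tile. Section 7 lists what remains open, including Stein's original planar question.

## 2. Notation

Throughout, $d$ is sufficiently large. We write $\beta(x)$ for the open ball of radius $1/4$ about $x$. For a finite group $L$ acting on $\mathbb R^d$, the common stabilizer of $x,y,\dots$ is $L_{x,y,\dots}$, and
$$\langle\varphi\rangle_L(x)=\frac1{|L|}\sum_{\gamma\in L}\varphi(\gamma x).$$
If $\varphi$ is $L_1$-invariant and $L=L_1L_2$, then $\langle\varphi\rangle_{L_2}=\langle\varphi\rangle_L$. We put $[a,b]=1_{\{a\}}-1_{\{b\}}$.

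We use three standard results.

* A finite bipartite graph with nonnegative edge weights summing to $1$ at each vertex has a perfect matching consisting of edges of positive weight.
* Vectors of norm at most $1$ in $\mathbb R^d$ with sum zero can be ordered so that all partial sums have norm at most $d$ (Steinitz's lemma [GS]).
* For a prime $p\equiv1\pmod 8$, the even-weight subspace of $\mathbb F_2^{\mathbb Z_p}$ is the direct sum of two quadratic residue codes of dimension $(p-1)/2$. Both are invariant under translations and under multiplication of the indices by squares. Their duals have minimum distance at least $\sqrt p$ [MS, Chapter 16].

The constants of the construction are
$$J=10^{11},\quad D=2d^3,\quad b=2d^{10}+1,\quad\lambda=d^{40},\quad M=2d^{50},\quad\rho=d^4M^2.$$

## 3. Lemmas on two groups of signed permutations

### 3.1. The coordinates

Put $p=(d/200)^{1/4}$. By the prime number theorem for arithmetic progressions, there are distinct primes $p_1,\dots,p_4\equiv1\pmod{168}$ in $[p,2p]$. Let $k=p_1p_2p_3p_4$, and choose $\zeta\in\mathbb Z_k$ of order $21$ modulo each $p_i$.

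Let $\Pi$ be the group of permutations $(i,l)\mapsto(\zeta^ji+c,\,l+j)$ of $I=\mathbb Z_k\times\mathbb Z_3$. The stabilizer $\Phi$ of $(0,0)$ has order $7$. The subgroup $\Pi_0$ defined by $7\mid j$ acts regularly on $I$. Note that $|I|\le0.24d$. Put $R=\mathbb F_2^I$.

**Lemma 3.1.** *There are $\Pi$-submodules with*
$$R=U\oplus Y\oplus V\oplus V',\qquad V=V_1\oplus V_2\oplus V_3\oplus V_4,$$
*and a module isomorphism $t\mapsto t'$ from $V$ onto $V'$, with the following properties.*

(a) *Each of $U,Y$ takes all values on any set of fewer than $\sqrt p$ indices. Also $q:=|U|\ge2^{d/200}$ and $|V_1|\le2^{4p}$.*

(b) *Each of $V_2,V_3'$ takes all values on any set of fewer than $p$ indices whose first coordinates are distinct modulo every $p_i$.*

(c) *$|V_4|\ge2^p$, and some $t_0\in V_4$ has trivial stabilizer in $\Pi$.*

(d) *There is a $\Pi$-invariant set $\Xi$ of $d-3|I|$ nonzero functionals spanning the dual of $V_1$. Each of its orbits is isomorphic to $\mathbb Z_{p_1}$ or $\mathbb Z_{p_2}$ as a $\Pi$-set.*

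**Proof.** The order of $\Pi$ is odd, so all modules are semisimple. Let $R_i$ be the even-weight subspace of $\mathbb F_2^{\mathbb Z_{p_i}}$, and let $R_S=\bigotimes_{i\in S}R_i$. Then $R=\bigoplus_SR_S\otimes\mathbb F_2^{\mathbb Z_3}$.

Let $S\ne\emptyset$. Over the algebraic closure, $R_S$ has a basis of characters of $\mathbb Z_k$ permuted freely by $\langle\zeta\rangle$, so it is induced from the translation subgroup. Hence $R_S\otimes\mathbb F_2^{\mathbb Z_3}\cong R_S^3$ over the closure, and therefore over $\mathbb F_2$. Identify $R_S$ with $R_S\otimes1$, and choose a second copy $\tilde R_S$ meeting it trivially. Set
$$V_1=R_1\oplus R_2,\quad V_2=R_3,\quad V_3=\tilde R_4,\quad V_4=R_{12}\oplus R_{34},$$
and use the other copies for $V'$. Thus $V_3'=R_4$, and (b) follows.

Split $R_4=Q\oplus\bar Q$ into quadratic residue codes. They are invariant because $\zeta$ has odd order. Let $Y=R_{123}\otimes Q\otimes\mathbb F_2^{\mathbb Z_3}$, and let $U$ be a complement of $Y\oplus V\oplus V'$ containing $R_{123}\otimes\bar Q\otimes\mathbb F_2^{\mathbb Z_3}$. Each tensor factor takes all values on any fewer than $\sqrt p$ indices. This gives (a).

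A nonidentity element of $\Pi$ has at least two eigenvalues on some $R_i$. Its fixed space in $V_4$ therefore has codimension at least $p-1$. Since $|\Pi|<2^{p-1}$, we get (c).

For $i=1,2$, there are $2^{(p_i-1)/21}-1>d$ nonzero functionals on $R_i$ fixed by $\zeta$. They generate distinct orbits of type $\mathbb Z_{p_i}$, and the orbit of evaluation at $0$ spans the dual. Write $d-3|I|=n_1p_1+n_2p_2$ with $n_i\ge1$, and take $n_i$ such orbits, including that one. $\square$

Identify $\mathbb R^d$ with $\mathbb R^I\times\mathbb R^I\times\mathbb R^I\times\mathbb R^\Xi$. Write $x=(x_1,x_2,x_3,x_4)$ and $\hat x=(x_2,x_3,x_4)$. The group $E=R^3\times V_1$ acts by sign changes, where $e_4$ multiplies the coordinate $\xi\in\Xi$ by $(-1)^{\xi(e_4)}$. Put $\Gamma=E\rtimes\Pi$, with $\Pi$ permuting the coordinates within each of the four blocks.

Let $\Sigma_0=\{(0,0)\}$. Choose $\Phi$-orbits $\Sigma_1,\dots,\Sigma_J\subset\mathbb Z_k\times\{1\}$ with $(1,1)\in\Sigma_1$, so that all $7J+1$ first coordinates are distinct modulo every $p_i$. Define a vector $u$ as follows, with unspecified entries zero.

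* $u_1$ equals $-(7b+D)$ on $\Sigma_0$ and $b$ on $\Sigma_1$.
* $u_2=u_3$ equals $M+1$ on $\Sigma_0$, $M-1$ on $\Sigma_1$, and $lM$ on $\Sigma_l$ for $l\ge2$.
* On an orbit in $\Xi$ of size $p_i$, $u_4$ equals $(1-p_i)M$ at the $\Phi$-fixed point and $M$ elsewhere.

Then $|u|\le dM$ and $\Gamma_u=E_u\rtimes\Phi$. The elements of $\mathcal D=\Gamma u$ are called *directions*. There are only $2^{o(d)}$ of them, whereas $q$ is exponential in $d$. This gap will allow us to round.

### 3.2. The groups

In the following formulas $t_i$ ranges over $V_i$:
$$\begin{aligned}
T&=\{(0,\,t_1+t_2+t_3,\,t_3',\,t_1)\},\\
H_E&=T+\{(s,s,0,0):s\in U\oplus Y\}+\{(t',t',t,0):t\in V\},\\
G_E&=T+\{(0,s,s,0):s\in Y\}+\{(0,s,0,0):s\in U\oplus V_1\oplus V_2'\oplus V_3'\oplus V_4\},\\
F_E&=\{e\in E:(e_3)_V=0,\ (e_3)_U=(e_1)_U\}.
\end{aligned}$$
The subscripts $U,V$ denote components. Put $K_E=H_E+G_E$ and
$$H=H_E\rtimes\Pi_0,\quad G=G_E\rtimes\Pi,\quad F=F_E\rtimes\Pi,\quad K=K_E\rtimes\Pi,\quad\Delta=Gu.$$

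Let $s_0=t_0+t_0'$, and define
$$\pi(x)=\big((-1)^{s_0}x_2,\ x_3,\ x_1,\ x_4\big).$$
This orthogonal map normalizes $\Gamma$, and $\pi^3\in\Gamma$. For a point or a set $X$ we write $X^*=\pi^{-1}X$, while $F^*=\pi^{-1}F\pi$.

The centre of our ball will be the point $o$ whose first block is constant $-2$ and whose other blocks vanish. It is fixed by $G$. Put $x_0=u+o^*$ and $Z=G\beta(x_0)$.

**Lemma 3.2.** *Let $w,w'$ be directions.*

(a) *$|G|=7|H|$, $K=HG_u$, $Ku=\mathcal D$ and $Ko^*=\Gamma o^*$. Both $[K:H]$ and $[K:G]$ are at least $q$. The set $\Delta$ consists of the directions with first block in $\Pi_0u_1$, so $|\mathcal D|=256|\Delta|$.*

(b) *$G\subset F$ and $H\subset F^*$. The product $N=F^*K$ is a group, and $[N:F^*]=q$.*

(c) *$G_{x_0}$ and $H_{o^*}$ are trivial. Neither $G$ nor $H$ contains a reflection.*

(d) *We have*
$$N_u=\{e\in E_u:e_1=0\}K_u,\qquad\Gamma=F(K\cap E_{w,w'}),\qquad\Gamma_u=\{e\in E_{u,w,w'}:e_2=0\}K_u.$$

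(e) *If $w_1,w_1'$ have disjoint supports, then some $\kappa\in K$ satisfies $\kappa w=u$ and $\kappa w'\in\Delta$.*

(f) *At most half of any orbit of $K\cap E_{u,w}$ lies in $Z$.*

**Proof.** Lemma 3.1 gives three facts. In each, $e_4$ may also be prescribed arbitrarily.

1. $T$ takes all values on the support of $u$ in blocks 2 and 3. Choose $t_1,t_3,t_2$ in that order.
2. $K_E\cap F_E$ takes all values on the supports of any three directions in blocks 1–3. It contains $(s,s,0,0)$ and $(0,s,s,0)$ for $s\in Y$, $(0,s,0,0)$ for $s\in U$, and all $(0,0,0,t_1)$.
3. In $K_E$ one can prescribe all of $e_2$, together with the values on three such supports in blocks 1 and 3. The projection to block 2 is onto, and its kernel contains $(s,0,0,0)$ for $s\in U$ and $(s,0,s,0)$ for $s\in Y$.

(a) Both $G_E$ and $H_E$ have order $|R|/|V_4|$. By fact 1, $\Delta$ is as described and $H\cap G$ is transitive on it. Thus $K=HG=HG_u$. Facts 2 and 3 give the two orbit equalities. The subspaces indexed by $U$ give the index bounds.

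(b) The inclusion $G\subset F$ is immediate. Since $s_0$ has no $U$-component,
$$F^*=\{e:(e_1)_V=0,\ (e_1)_U=(e_2)_U\}\rtimes\Pi,$$
which contains $H$. It follows that $N=\{e:(e_1)_V=0\}\rtimes\Pi$.

(c) An element $e\sigma$ fixes $o^*$ exactly when $e_2=s_0+\sigma s_0$. In $H_E$ the vector $e_2$ has no $V_4$-component, and in $G_E$ it has no $V_4'$-component. In both cases we get $\sigma=1$ and $e_2=0$. For $H$ this forces $e=0$.

An element of $G$ fixing $x_0$ fixes both $u$ and $o^*$, because distinct directions are at distance at least $b>2|o|+1$. It is therefore of the form $(0,0,0,e_4)$, and fixing $u$ gives $e_4=0$.

A reflection in $\Gamma$ changes exactly one sign. It cannot lie in block 4, as the functionals in each orbit in $\Xi$ sum to zero. Its $\Pi_0$-conjugates therefore generate a copy of $R$, which is larger than $G_E$ and $H_E$.

(d) Given $e\in N\cap E_u$, choose an element of $H_E$ with the same first block, and use fact 1 to make it fix $u$. This proves the first identity. The last two summands of $H_E$ show that $F_E+K_E=E$, so fact 2 gives the second. Fact 3 gives the third.

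(e) This follows from (a) and fact 2.

(f) Points of $Z$ have at most $|G|=|\Pi||R|/|V_4|$ sign patterns in block 2. By fact 3, an orbit meeting $Z$ has at least $2^{-14J-2}|R|$ such patterns, each occurring equally often. $\square$

**Lemma 3.3.** *For every $x$,*
$$\max_{w\in\Delta}\langle\hat x,\hat w\rangle\ge M|\hat x|/d^2.\tag{1}$$
*The directions generate a lattice $\Lambda$ of full rank, invariant under $\Gamma$ and $\pi$ and containing $o$. Each of the following is a sum of $2^{o(d)}$ elements of $\mathcal D-\mathcal D$: a direction, its image under $\pi$, and twice a coordinate vector in blocks 1–3.*

**Proof.** The coordinates in blocks 2–4 carry distinct nontrivial characters of $G_E$. For uniform $w\in\Delta$, the variable $X=\langle\hat x,\hat w\rangle$ thus has mean zero and second moment at least $|\hat x|^2(M-1)^2/|I|$. Since $X\ge-|\hat x||u|$, its second moment is at most $|\hat x||u|\max X$. This proves (1).

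In each of blocks 1–3 the entries of $u$ have greatest common divisor $1$. Single sign changes and Bézout's identity give the claim for doubled coordinate vectors. In particular $o\in\Lambda$, and by (1) the rank is full.

The sum $\sum_{\sigma\in\Pi_0}\sigma u$ has even entries and zero fourth block. So $|I|u$ is a sum of $2^{o(d)}$ differences. The same holds for $|Eu|u$, since the orbit $Eu$ sums to zero. As $|I|$ is odd and $|Eu|$ is a power of $2$, it holds for $u$. Finally, $\pi u-u$ has even entries and zero fourth block. $\square$

## 4. Lemmas on the ball

Let $B$ be the closed ball of radius $\rho$ about $o$, and put $B_0=\bigcap_{\gamma\in\Gamma}\gamma B$. Define the *depth* $\delta(x)=(\rho^2-|x|^2)/(2\rho)$. For every direction $w$,
$$\delta(x-w)=\delta(x)+\frac{\langle x,w\rangle}\rho-\frac{|u|^2}{2\rho},\qquad\frac{|u|^2}\rho\le d^{-2}.$$
We have $\delta>-d$ on $B$ and $\delta\ge0$ on $B_0$. Every point of depth at least $d$ lies in $B_0$. If $x\in B\setminus B_0$, then $x_1$ has a negative coordinate.

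Define the $\Gamma$-invariant sets
$$\begin{aligned}
W_1&=\{x\in B_0:|x_1|\ge\rho-\lambda,\ \delta(x)<d^4\},\qquad W_2=\Gamma\beta(o),\qquad W_0=W_1\cup W_2,\\
\Omega&=\{x:\delta(x)>d,\ |x_1|<\rho-\lambda\}\setminus\big(W_2\cup\Gamma\beta(x_0)\big).
\end{aligned}$$
We shall choose $W$ with $W_0\subset W\subset W_0\cup\Omega$. The set $\Omega^*$ is obtained from $\{\delta(t)>d,\ |t_2|<\rho-\lambda\}$ by removing small balls. On these balls $|t|<2|u|$ and $|t_2|<\lambda$.

Call $x\in B\setminus W_0$ *polar* if $|x_1|\ge\rho-\lambda$. For $w\in\Delta$, let $s(x,w)=\langle x,w\rangle/\rho$ at polar points and $s(x,w)=\langle\hat x,\hat w\rangle/\rho$ elsewhere.

* The direction $w$ is *open* at $x$ if $x-w\in\Omega^*$. At polar points outside $B_0$ we also require $s(x,w)>3d$.
* At a polar point, *safe* means open. At other points, $w$ is *safe* if $x-w$ lies in $\Omega^*$ after any sign changes in $w_1$.

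**Lemma 4.1.** *Give $w\in\Delta$ probability proportional to $e^{d\,s(x,w)}$. Then $w$ is safe at $x$ with probability at least $0.99$.*

**Proof.** With probability $1-o(1)$, the value $s(x,w)$ is within $1$ of its maximum. We first show that all such $w$ satisfy $\delta(x-w)>d$ and $|x_2-w_2|<\rho-\lambda$.

Suppose $x$ is not polar. Whatever its signs, $w_1$ affects the depth by less than $d^{11}$. If $\delta(x)\ge\lambda/2$, the first inequality follows from $\max s\ge0$. Otherwise $|\hat x|^2\ge\rho\lambda/2$, and (1) gives $\max s\ge d^{15}$. The second inequality is clear if $|x_2|<\rho/2$. In the remaining case (1) gives $\delta(x-w)>\lambda$, which implies it.

Suppose $x$ is polar. The second inequality is then clear. The mean of $s$ over $\Delta$ is at least $-D$. This settles the case $x\in B_0$, where $\delta(x)\ge d^4$.

For $x\notin B_0$ it suffices to find $\sigma\in\Pi_0$ with $\langle x_1,\sigma u_1\rangle>4d\rho$, since signs can make the other blocks contribute nonnegatively. Let $y_\sigma$ be the coordinate of $x_1$ at $\sigma(0,0)$. Then
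$$\langle x_1,\sigma u_1\rangle=b\ell_\sigma-Dy_\sigma,\qquad\ell_\sigma=\sum_{j=1}^7(y_{\sigma\gamma_j}-y_\sigma),$$
where the $\gamma_j\in\Pi_0$ carry $(0,0)$ to the points of $\Sigma_1$. They generate $\Pi_0$, because $\zeta^3-1$ is a unit. Put $a=\max y-\min y$. Since $\sum\ell_\sigma=0$,
$$\frac{a^2}{2|I|}\le\frac12\sum_{\sigma,j}(y_{\sigma\gamma_j}-y_\sigma)^2=\sum_\sigma(\max y-y_\sigma)\ell_\sigma\le|I|\,a\max\ell.$$
Hence $\max\ell\ge a/d^2$, which suffices if $a\ge\rho/d$. Otherwise every $y_\sigma\le-\rho/d$, because some coordinate is negative and $|x_1|\ge\rho/2$. Then any $\sigma$ with $\ell_\sigma\ge0$ works.

The removed balls matter only when $|x|\le3|u|$. There the distribution is uniform up to a factor $1+o(1)$, and at most a fraction $2^{-8}$ of the directions have $|x_2-w_2|<\lambda$. $\square$

Call a point $y$ *good* if $\delta(y)\ge d^4$, $|y_2|\le\rho-2\lambda$ and $y\notin W_2$. For good $y$,
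$$\text{every }\sigma\in\Pi_0\text{ admits }w\in E\sigma u\text{ with }y-w\in\Omega^*.\tag{2}$$
Indeed, if $|y|>3|u|$, choose signs making each $\langle y_j,w_j\rangle$ nonnegative. Otherwise choose them so that $|y_2-w_2|\ge M$.

**Lemma 4.2.** *There are probability distributions $g(t,\cdot)$ on $\mathcal D$, for $t\in W_0^*$, with $g(\gamma t,\gamma w)=g(t,w)$ for $\gamma\in\Gamma$. If $g(t,w)>0$, then $t+w$ is good and lies outside $\Gamma\beta(x_0)$. Setting $g=0$ for other $t$, we have*
$$\sum_{w\in\mathcal D}g(y-w,w)\le2\cdot10^{-5}\quad\text{for every }y.$$

**Proof.** Let $z\in\mathbb R^I$ with $|z|\ge\rho/2$. The set of values $\langle z,w_2\rangle/\rho$, $w\in\mathcal D$, is symmetric. Changing the sign at a largest coordinate of $z$ shows that its difference set contains $J-1$ numbers at mutual distance at least $2M/\sqrt d$.

Take a maximal $M/d$-separated set of values not exceeding $-M/d$, say of size $n$. Then $2n+1$ intervals of length $2M/d$ cover all values. Therefore $(2n+1)^2\ge J-1$, and $n\ge10^5$. Choose measurably one direction for each of these values, take the uniform distribution on them, and symmetrize under $\Gamma$. The resulting distribution $g_0(z,\cdot)$ gives mass at most $10^{-5}$ to any interval of values shorter than $M/d$.

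For $t\in W_1^*$, let $g(t,\cdot)$ be the average of $g_0(z,\cdot)$ over $|z-t_2|\le\rho/d^3$. On its support
$$\langle t_2,w_2\rangle\le-\rho M/(2d).\tag{3}$$
The other blocks of $t$ have total norm at most $\sqrt{2\rho\lambda}$. So $\delta(t+w)>2\lambda$, and $t+w$ is good.

Now fix $y$. If $y-w\in W_1^*$, then $g(y-w,w)$ is at most twice the average of $g_0(z,w)$ over $|z-y_2|\le\rho/d^3+|u|$. For all these $w$, the numbers $\langle y_2,w_2\rangle/\rho$ lie in one interval of length $\lambda$. For each such $z$, the numbers $\langle z,w_2\rangle/\rho$ therefore lie in an interval shorter than $M/d$. The required bound follows.

For $t\in W_2^*$, let $g(t,\cdot)$ be the distribution of $\gamma\bar u$. Here $\bar u=(u_1,-u_2,u_3,u_4)$, and $\gamma\in\Gamma$ is uniform subject to $t\in\gamma\beta(o^*)$. Its atoms are at most $1/|I|$, and each $y$ has at most one direction with $y-w\in W_2^*$. Finally, $\bar u+o^*\notin\Gamma x_0$. An element relating these two points would have to fix the index $(0,0)$, by block 1, but their absolute values there in block 2 differ. $\square$

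Two points $t,t'\in\Omega^*$ form a *link* if $t+w=t'+w'$ is good for some directions $w,w'$.

**Lemma 4.3.** *Let $X$ be a coset of $\Lambda$.*

(a) *The links make $\Omega^*\cap X$ a connected graph. Each of its points $t$ has a direction $w$ with $t+w$ good.*

(b) *Suppose that $e:X\to\mathbb R$ vanishes off $\Omega^*$ and equals $\sum c_{a,\xi}[a,a+\xi]$, where*
$$\xi\in\mathcal D\cup(\mathcal D-\mathcal D)\cup\pi(\mathcal D-\mathcal D),\qquad|a|,|a+\xi|\le\rho,\qquad|c_{a,\xi}|\le\varepsilon.$$
*Then $e$ is a combination of the functions $[t,t']$ over links, with coefficients of absolute value at most $2^{o(d)}\varepsilon$.*

**Proof.** Put $\mu=d^4M$ and $S=\{2\mu\le|x|\le\rho-2\mu\}$. For $|a|\le\rho$ we define a point $r(a)=a+n(w-w')\in S$.

* If $a\in S$, take $n=0$.
* If $|a|<2\mu$, pick a coordinate in block 2. Let $w$ have entry $\pm JM$ there, with the sign of $a$, and obtain $w'$ by reversing that entry. Take $n=d^5$.
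* If $|a|>\rho-2\mu$ and $|a_1|\ge\rho/2$, let $w$ have entry $\pm b$ at a largest coordinate of $a_1$. Choose all signs in block 1 opposite to those of $a$, and make $\langle\hat a,\hat w\rangle\le0$. Obtain $w'$ by reversing the chosen entry, and take $n=\mu$.
* Otherwise $|\hat a|\ge\rho/2$. By (1), choose $w$ with $\langle a,w\rangle\le-\rho M/(2d^2)$. Choose $w'$ with $\langle a,w'\rangle\ge0$, and take $n=d^7$.

If $a\in\Omega^*$, the depth formula shows that the points $a+j(w-w')$, $0\le j\le n$, lie in $\Omega^*$ and that their translates by $w$ are good. So they form a path of links.

Next let $a,a+\xi\in S$, where $|\xi|\le d^{70}$ and $\xi$ is written as a sum of elements of $\mathcal D-\mathcal D$. Steinitz's lemma, applied after subtracting their mean, orders the summands so that the path stays within $4d|u|$ of the segment. If the segment avoids $\{|x|<\mu\}$, this is a path of links.

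Otherwise choose a coordinate in block 2 that carries at most half of the squared norm of either endpoint. Move by $2d^{80}$ in that coordinate, then by $\xi$, and then back. All three segments avoid $\{|x|<\mu\}$, so the same argument applies. Since $S$ is connected and every point is within $d|u|$ of $X$, part (a) follows.

For (b), write
$$e=\sum_te(t)[t,r(t)]+\sum c_{a,\xi}[r(a),r(a+\xi)].$$
Only $2^{o(d)}$ displacements $r(a)-a$ and $r(a+\xi)-r(a)$ occur. By Lemma 3.3, the paths just constructed can be taken among the translates of $2^{o(d)}$ fixed paths, each of length $2^{o(d)}$. Each link is therefore used by $2^{o(d)}$ terms. $\square$

Call $x$ *admissible* if
$$x\in B\setminus(W_0\cup Z)\quad\text{and}\quad x-u\in(\Omega^*\cup W_0^*)\setminus H\beta(o^*).$$
Take the union of $\beta(x_0)$ and the admissible set, and then the interior of its closure. Let $\mathcal U$ be the component containing $u/2$. It is open and semialgebraic.

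**Lemma 4.4.** *The set $\mathcal U$ contains $\beta(x_0)$. It also contains almost every admissible $x$ such that $u$ is open at $x$ or $g(x-u,u)>0$.*

**Proof.** The open set
$$\mathcal C=\{x\in\operatorname{int}B:\delta(x)>d^4\text{ or }|x_1|<\rho-\lambda\}\cap\{\delta(x-u)>d,\ |x_2-u_2|<\rho-\lambda\}$$
is star-shaped about $u/2$. Its inadmissible points form finitely many balls of radius $1/4$ about integer points, far from its boundary. Hence $\mathcal U$ contains $\beta(x_0)$ and all admissible points of $\mathcal C$. Up to a null set, two cases remain.

First let $x\notin B_0$ be polar, with $\langle x,u\rangle>3d\rho$. Move it in direction $u$ to $\partial B$. This takes time less than $1$, and the point stays outside $B_0$. At the endpoint, some coordinate $i$ of block 1 is negative. The set
$$\{y\in\partial B:\langle y,u\rangle>3d\rho,\ y_1(i)<0\}$$
is path connected, misses $B_0$, and contains points with $|y_1|<\rho/2$. Follow a path in it until $|y_1|=3\rho/4$, and push the path slightly into $B$. This joins $x$ to $\mathcal C$ through interior admissible points.

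Now let $t=x-u\in W_1^*$ satisfy (3) with $w=u$. Shrink the blocks of $t$ other than $t_2$, and then $t_2$ if necessary, until $d<\delta(t)<d^4$. The path stays in $W_1^*$, since $B_0^*$ is convex and $\Gamma$-invariant. Then keep $|t|$ fixed and shrink $t_2$ until $|t_2|=\rho-2\lambda$. The direction of $t_2$ never changes, so (3) keeps $\delta(u+t)>d^4$ throughout. Again we reach $\mathcal C$. $\square$

## 5. Decomposition of an orbit

Let $\mathcal G=\Lambda\rtimes\langle\Gamma,\pi\rangle$. The isometries of our tiling are
$$\mathcal S=G\ \cup\ \{x\mapsto\pi h(x-u):h\in H\}\subset\mathcal G.$$

**Proposition 5.1.** *For almost every admissible $a$ the following holds. Let $a'$ be either $a$ or an admissible image of $a$ under a reflection in $\mathcal G$. Then there is a finite set $A_a\subset\mathcal Ga$ whose images under $\mathcal S$ partition $B\cap\mathcal Ga$. It contains $a$, $a'$ and $\beta(x_0)\cap\mathcal Ga$, and its other points lie in $\mathcal U$.*

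We may assume that $\mathcal G$ acts freely on $\mathcal Ga$ and that this orbit misses the null set of Lemma 4.4. In this section all sets and functions are restricted to the orbit. A point $x$ is regarded as an edge joining the vertex $Gx$ to the vertex $H(x-u)$.

### 5.1. Real weights

Let $\omega$ be a $\Gamma$-invariant function with values in $[0,1/2]$, vanishing off $\Omega$. It represents the density of $W$ in $\Omega$.

For $x\in B\setminus W_0$, let $f_0(x,\cdot)$ be the distribution of Lemma 4.1 conditioned on the safe directions. Put $\eta=1/(100|\Delta|)$. Let $m=1$ on $W_1^*$ and $m=1-|H|/|R|$ on $W_2^*$. By Lemma 3.2(a) and (c), $m$ is the $K$-average of the indicator of $W_0^*\setminus H\beta(o^*)$.

For $w\in\Delta$ define
$$\begin{aligned}
c(x,w)&=\eta\,1_{\{w\text{ open at }x\}}+\frac{7\cdot256\,m(x-w)\,g(x-w,w)}{1-\omega(x)},\\
f(x,w)&=c(x,w)+\Big(1-\sum_{w'\in\Delta}c(x,w')\Big)f_0(x,w).
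\end{aligned}$$
Lemma 4.2 gives $\sum_wc(x,w)<0.1$. So $f(x,\cdot)$ is a probability distribution, and it is $G$-equivariant.

For a function $\psi$ supported on $B\setminus W_0$, define its *load* by
$$L[\psi](t)=\frac{|\Delta|}{7|K|}\sum_{\kappa\in K}\psi(u+\kappa t)\,f(u+\kappa t,u).$$
Put $P=B\setminus(W_0\cup Z)$ and $L_\omega=L[(1-\omega)1_P]$.

**Lemma 5.2.**

(a) *$L_\omega$ is $N$-invariant. It equals $m$ on $W_0^*$ and vanishes off $W_0^*\cup\Omega^*$.*

(b) *If $W'\subset\Omega$ is $F$-invariant and $\langle1_{W'}\rangle_\Gamma=\omega$, then $L[1_{P\setminus W'}]=L_\omega$.*

(c) *On $\Omega^*$ we have $2^{-o(d)}\le L_\omega\le0.4$ and*
$$L_\omega(t)=L_0(t)-\sum_{w\in\mathcal D}\alpha(t+w,w)\,\omega(t+w).$$
*The coefficients $\alpha(y,w)\ge0$ do not depend on $\omega$, and they vanish unless $y\in\Omega$ and $y-w\in\Omega^*$. They satisfy $\sum_w\alpha(y,w)=1/7$ for $y\in\Omega$, and $\sum_w\alpha(t+w,w)\le0.4$.*

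**Proof.** For each direction $w$, fix $\kappa_w\in K$ with $\kappa_ww=u$. Averaging a function over $u+Kt$ amounts to averaging its $K_u$-means at the points $u+\kappa_wt$. The same holds with $N,N_u$ in place of $K,K_u$.

The function $(1-\omega)1_{B\setminus W_0}f(\cdot,u)$ is invariant under $\{e\in E_u:e_1=0\}$. By the first identity in Lemma 3.2(d), its $K_u$-means equal its $N_u$-means.

On the nonpolar part of $B_0\setminus W_0$, the function $f_0(\cdot,u)$ is $E_u$-invariant and $c(\cdot,w)$ is $E_w$-invariant. There, consequently,
$$f(\cdot,u)\text{ is a sum of functions, each invariant under some }E_{u,w}.\tag{4}$$
For $\gamma\in G$, the ball $\gamma\beta(x_0)$ is invariant under $\{e\in E_{\gamma u}:e_2=0\}$. By (4) and the third identity in Lemma 3.2(d), the $K_u$-means of $1_Zf(\cdot,u)$ equal its $\Gamma_u$-means, and hence its $N_u$-means. This proves $N$-invariance. The values on $W_0^*$ follow from Lemma 4.2 and $|\mathcal D|=256|\Delta|$.

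By the second identity in Lemma 3.2(d), the mean of $1_{W'}$ over $K\cap E_{u,w}$ is $\omega$. Together with (4), this proves (b).

Let $f_1$ be defined like $f$, with the term containing $g$ omitted. Then $(1-\omega)(f-f_1)$ does not depend on $\omega$. This gives the formula in (c), with
$$\alpha(y,w)=\frac{|\Delta|}{7|K|}\sum_{\kappa w=u}f_1(\kappa y,u)\qquad(y\in\Omega).$$
The $G$-average of $f_1(\cdot,u)$ is $1/|\Delta|$, so $\sum_w\alpha(y,w)=1/7$.

For the upper bounds, extend each of the two formulas for $s$ to all of $\mathbb R^d$. Let $\nu_1,\nu_2$ be the corresponding distributions of Lemma 4.1. Then $f_1\le\eta+1.02(\nu_1+\nu_2)$. Since $d|u|^2/\rho\to0$,
$$\nu_i(u+\kappa t,u)\le(1+o(1))\,\nu_i(\kappa t,u).$$
The $K$-average of $\nu_i(\cdot,u)$ is $1/|\Delta|$. Both quantities to be bounded are therefore at most $(2.05+o(1))/7<0.4$.

Finally, let $t+w$ be good. The term $\eta$ and Lemma 3.2(f) give $L_\omega(t)\ge\eta|\Delta|/(14|\mathcal D|)$. $\square$

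### 5.2. Proof of Proposition 5.1

*Step 1: a real solution.* For an $N$-invariant function $z:\Omega^*\to[0,1/2]$, extended by zero, put $\omega=\langle z\rangle_\Gamma\circ\pi^{-1}$. By Lemma 5.2, the map $z\mapsto L_\omega|_{\Omega^*}$ is a contraction in the supremum norm. Let $z$ be its fixed point. Put
$$\Theta(x)=\sum_{t\in x+\Lambda}(z+1_{W_0^*})(t),\qquad n(x)=|B\cap(x+\Lambda)|.$$
Since $o\in\Lambda$, the function $n$ is $\mathcal G$-invariant. Since $u\in\Lambda$,
$$7\sum_{t\in x+\Lambda}L_\omega(t)=\sum_{y\in x+\Lambda}\langle1_B-1_{W_0}-1_Z-\omega\rangle_K(y).$$
On the left, $L_\omega=z+1_{W_0^*}-\langle1_{H\beta(o^*)}\rangle_K$. The terms coming from $H\beta(o^*)$ and $Z$ cancel, because $|G|=7|H|$ and $x_0-o^*\in\Lambda$. Thus
$$7\Theta+\langle\Theta\rangle_\Gamma\circ\pi^{-1}=n.$$
The unique bounded solution is $\Theta=n/8$. As $8\mid q$, the sum of $qz$ over each coset of $\Lambda$ is an integer.

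*Step 2: rounding.* In each orbit of $\Lambda\rtimes N$, choose one coset $X$ of $\Lambda$ and a spanning tree of the link graph on $\Omega^*\cap X$. List its vertices in depth-first order, and round the partial sums of $qz$ down. Taking differences gives a function $\tilde z$ with $q\tilde z$ integral and with the same total as $z$.

Every rooted subtree is an interval in this list. Hence $\tilde z-z$ is a combination of the functions $[t,t']$ over tree edges, with coefficients of absolute value at most $1/q$. Extend $\tilde z$ by $N$-invariance. By Lemma 5.2(c), we have $2\le q\tilde z\le q/2$ on $\Omega^*$.

Each orbit $Nt\subset\Omega^*$ consists of $q$ orbits of $F^*$. Choose $q\tilde z(t)$ of them. Let $W'$ be the image under $\pi$ of all chosen orbits, and put $W=W_0\cup W'$. This is an $F$-invariant subset of $B\setminus Z$.

We can arrange that $a,a'\notin W$ and $a-u,\,a'-u\in W^*$. This excludes at most two orbits and requires at most two. The demands are compatible, because $\Lambda\rtimes\Gamma$ is normal of index $3$ in $\mathcal G$: it contains every reflection, but not $\pi$.

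Put $\tilde\omega=\langle1_{W'}\rangle_\Gamma=\langle\tilde z\rangle_\Gamma\circ\pi^{-1}$, and define $f$ using $\tilde\omega$ from now on. The points of $\beta(x_0)$, together with $a$ and $a'$, will belong to $A_a$. By Lemma 3.2(c), these edges have no common vertex. It remains to match the $G$-orbits in
$$X_1=P\setminus(W'\cup Ga\cup Ga')$$
with the $H$-orbits in
$$X_2=W^*\setminus\big(H\beta(o^*)\cup H(a-u)\cup H(a'-u)\big).$$
Let $\theta=\langle1_{X_2}\rangle_K$. We shall alter $f$ so that $L[1_{X_1}]=\theta$.

*Step 3: the error.* Put $e=\theta-L[1_{X_1}]$, and work on one coset of $\Lambda$ in each orbit of $\Lambda\rtimes K$. Ignore the removal of $a,a'$ for the moment. By Lemma 5.2 and $N=F^*K$,
$$e=(\tilde z-z)+\frac17(\tilde\omega-\omega)+\sum_{y,w}(\tilde\omega-\omega)(y)\,\alpha(y,w)\,[y-w,y].$$
The three terms are combinations of functions $[x,x+\xi]$ with $\xi$ in $\mathcal D-\mathcal D$, $\pi(\mathcal D-\mathcal D)$ and $\mathcal D$, respectively. All coefficients are $O(1/q)$.

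Removing $a$ adds
$$\frac1{[K:H]}\sum_{w\in\Delta}f(a,w)[a-w,a-u]$$
on the coset of $a$, extended $K$-invariantly. The same applies to $a'$ if it is different. These terms have the same form and size.

*Step 4: correcting the error.* Let $y$ be good, and let $t=y-w$ and $t'=y-w'$ lie in $\Omega^*$. We describe how to transfer load from $Kt$ to $Kt'$. By (2), we may pass through a third direction and so assume that $w_1,w_1'$ have disjoint supports.

Take $\kappa$ from Lemma 3.2(e), and consider the orbit of $\kappa y$ under $K\cap E_{u,\kappa w'}$. This subgroup has index at most $7|\mathcal D|^2$ in $K$. By Lemma 3.2(d) and (f), at least half of the orbit lies in $P\setminus W'$. It therefore meets at least $2^{-o(d)}[K:G]$ of the $G$-orbits in $X_1$.

Choose one such point $x$ from each of these $G$-orbits. Move the same amount from $f(x,u)$ to $f(x,\kappa w')$ at each, and extend $G$-equivariantly. A unit moved at one $G$-orbit transfers load $1/[K:H]$ from $Kt$ to $Kt'$ and changes no other load. So a load $\varepsilon$ can be transferred by changing values of $f$ by at most $2^{o(d)}|\varepsilon|$.

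The same operation works for $t\in W_0^*$, using a direction with $g(t,w)\ge1/|\mathcal D|$. First use it to move any error on $W_0^*$ into $\Omega^*$. Then use Lemma 4.3(b) to remove the whole error along links.

Each value of $f$ changes by at most $2^{o(d)}/q$ in total. Each changed value was initially at least $2^{-o(d)}$. Since $q\ge2^{d/200}$, the functions $f(x,\cdot)$ remain probability distributions with the same supports. Now $L[1_{X_1}]=\theta$.

*Step 5: the matching.* Give each edge $x\in X_1\cap(u+X_2)$ the weight
$$\frac{f(x,u)}{|G_u|\,\theta(x-u)}.$$
As $K=HG_u$, we have $\langle1_{X_2}\rangle_{G_u}=\theta$. Also $\theta(x-w)>0$ whenever $x\in X_1$ and $f(x,w)>0$. The weights at the vertex $Gx$ therefore sum to $\sum_wf(x,w)=1$.

As $K=G_uH$ and $|H|/|G_u|=|\Delta|/7$, the weights at the vertex $Ht$ sum to $L[1_{X_1}](t)/\theta(t)=1$.

Hence there is a perfect matching whose edges have positive weight. These edges lie in $\mathcal U$ by Lemma 4.4. Add the prescribed points to obtain $A_a$. Its $G$-images partition $B\setminus W$, and the sets $\pi h(A_a-u)$, $h\in H$, partition $W$. $\square$

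## 6. Construction of the congruent pieces

**Proof of Theorems 1.1 and 1.2.** Choose a fundamental polytope of $\mathcal G$. Remove from $\mathbb R^d$ all $\mathcal G$-images of its boundary and of the boundaries of $B$, $\beta(x_0)$ and $\mathcal U$. Call the remaining components *cells*. They are semialgebraic, and $\mathcal G$ permutes them freely with finitely many orbits.

A *solution* for an orbit of cells is a set of its cells with three properties.

* They lie in $\mathcal U$.
* They include every cell of the orbit that lies in $\beta(x_0)$.
* Their images under $\mathcal S$ list each cell of the orbit that lies in $B$ exactly once, and no other cell.

There are finitely many solutions. By Proposition 5.1, every cell in $\mathcal U$ belongs to one. Two cells in $\mathcal U$ exchanged by a reflection of $\mathcal G$ belong to a common one. Every orbit of cells meets $\mathcal U$, since $\mathcal U$ contains a ball of radius $d|u|$.

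We colour the points of each cell by solutions for its orbit, in a $\mathcal G$-invariant way.

First consider two cells that share a $(d-1)$-dimensional piece of boundary inside $\mathcal U$. Take a small ball about a generic point of this piece. The stabilizer of the point is either trivial or generated by a reflection exchanging the cells. Colour each side of the ball by a solution containing the cell on that side. In the reflection case, use one solution containing both.

Next, in one cell of each orbit, take a small ball for every pair of solutions, and colour its two halves by that pair. All the balls can be chosen so that their distinct $\mathcal G$-images have disjoint closures. Extend the colouring by $\mathcal G$.

Finally, in one cell of each orbit, fix a background colour. For each other colour, join all its parts by thin semialgebraic tubes, with different colours disjoint. Give the rest of the cell the background colour, and extend by $\mathcal G$ again. As $d\ge3$, this can be done so that every colour class in every cell has connected interior.

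Let $A$ be the closure of the interior of
$$\{x:\text{the colour of }x\text{ contains the cell of }x\}.$$
This is a compact semialgebraic set. On almost every $\mathcal G$-orbit it is given by a single solution. Hence the sets $\varphi(A)$, $\varphi\in\mathcal S$, have union $B$ and disjoint interiors.

In each cell of $\mathcal U$, the set $A$ contains at least one colour class, and any two classes meet along a $(d-1)$-dimensional disc. The first family of balls joins the parts of $A$ in adjacent cells. Since $\mathcal U$ is open and connected, its cells are connected through such adjacencies. Thus the interior of $A$ is connected.

Every solution contains the cells of its orbit in $\beta(x_0)$, so $A\supset\beta(x_0)$. The tile $\pi(A-u)$ therefore contains $\beta(o)$. The other tiles are closures of open sets disjoint from $\beta(o)$, so they miss the centre. A similarity taking $B$ to $B_d$ proves Theorem 1.1.

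The number of tiles is $8|H|\le8|I|\,2^{|I|}<2^d$. Goncharov's result gives the lower bound in Theorem 1.2. $\square$

## 7. Problems and results in dimension $d$

Theorem 1.1 shows that nothing valid in all dimensions forces the centre of a ball onto the boundary of a tile, even for connected semialgebraic tiles. It does not settle Stein's question for the disc.

The proof needs groups that are exponentially large while the set $\mathcal D$ of displacements stays small. With our constants this happens only for $d>10^{100}$. What is the least dimension $d\ge2$ in which such a tiling exists?

We have proved that the interior of the tile is connected, but we have no further control of its topology. Can the tile be a topological ball?

For partitions into arbitrary congruent sets, the least number of pieces is of order $d$ [W, KS]. We do not know whether $\tau^\circ(B_d)$ is bounded by a polynomial in $d$.

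## References

[CFG] H. T. Croft, K. J. Falconer, R. K. Guy, *Unsolved Problems in Geometry*, Springer, 1991.

[DHJP] D. E. Dutkay, D. Han, P. E. T. Jorgensen, G. Picioroaga, On common fundamental domains, arXiv:0903.1456.

[G] S. V. Goncharov, On covering a ball by congruent subsets in normed spaces, arXiv:1708.01598.

[GS] V. S. Grinberg, S. V. Sevast'yanov, Value of the Steinitz constant, *Funct. Anal. Appl.* 14 (1980), 125–126.

[HW] J. A. Haddley, S. Worsley, Infinite families of monohedral disk tilings, arXiv:1512.03794.

[KL] G. Kiss, M. Laczkovich, Decomposition of balls into congruent pieces, *Mathematika* 57 (2011), 89–107.

[KS] G. Kiss, G. Somlai, Decomposition of balls in $\mathbb R^d$, *Mathematika* 62 (2016); arXiv:1401.7781.

[KLV] Á. Kurusa, Z. Lángi, V. Vígh, Tiling a circular disc with congruent pieces, *Mediterr. J. Math.* 17 (2020), 156.

[MS] F. J. MacWilliams, N. J. A. Sloane, *The Theory of Error-Correcting Codes*, North-Holland, 1977.

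[MU] A. S. Marks, S. T. Unger, Borel circle squaring, *Ann. of Math.* 186 (2017), 581–605.

[vdW] B. L. van der Waerden, Aufgabe 51, *Elem. Math.* 4 (1949).

[W] S. Wagon, Partitioning intervals, spheres and balls into congruent pieces, *Canad. Math. Bull.* 26 (1983), 337–340.
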